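\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G_{\sigma,q}}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\loc}{\mathrm{loc}}

\title[Fractional estimates and measure data]
{A short proof of the fractional Calder\'on-Zygmund theorem
for measure data problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mingione's theorem on the fractional
differentiability of the gradient of solutions to
$-\divo a(x,Du)=\mu$, where $\mu$ is a measure. The original
assumptions and the whole range of exponents are retained, and the
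a priori estimates are recovered. The proof combines one penalized
comparison problem, of the kind recently used by De Filippis, Kuusi and
Mingione, with one finite difference computation. It needs no regularity
theory for homogeneous equations, no covering argument and no iteration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

This note concerns the boundary value problem
\begin{equation}\label{dir}
\begin{cases}
-\divo a(x,Du)=\mu&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\R^n$. The datum $\mu$ is a signed
Radon measure of finite mass, extended by zero outside $\Omega$. The
Carath\'eodory field $a\colon\Omega\times\R^n\to\R^n$ is subject to
\begin{equation}\label{asp}
\begin{cases}
\langle a(x,z_1)-a(x,z_2),z_1-z_2\rangle
 \ge\nu(s^2+|z_1|^2+|z_2|^2)^{\frac{p-2}{2}}|z_1-z_2|^2,\\[2pt]
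|a(x,z_1)-a(x,z_2)|\le L(s^2+|z_1|^2+|z_2|^2)^{\frac{p-2}{2}}|z_1-z_2|,\\[2pt]
|a(x,0)|\le Ls^{p-1},
\end{cases}
\end{equation}
and
\begin{equation}\label{lip}
|a(x,z)-a(y,z)|\le L|x-y|(s^2+|z|^2)^{\frac{p-1}{2}},
\end{equation}
for all $x,y\in\Omega$ and $z,z_1,z_2\in\R^n$. Throughout,
\[
2\le p\le n,\qquad 0<\nu\le L,\qquad s\ge0 .
\]
The prototype is the $p$-Laplacean with a Lipschitz coefficient that is
bounded away from zero.

\begin{definition}\label{sol}
We call $u\in W^{1,1}_0(\Omega)$ a solution to \eqref{dir} if
$a(x,Du)$ is integrable in $\Omega$ and
$\int_\Omega\langle a(x,Du),D\varphi\rangle\,dx=\int_\Omega\varphi\,d\mu$
for all $\varphi\in C_c^\infty(\Omega)$.
\end{definition}

Boccardo \& Gallou\"et \cite{BG} constructed solutions as limits of
solutions with regular data, and showed that
\[
Du\in L^q(\Omega,\R^n)\qquad\text{for every}\quad q<b:=\frac{n(p-1)}{n-1}.
\]
The solution considered below is obtained in the same way.

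\subsection{The results}
Mingione discovered that $Du$ also has fractional derivatives. Our
purpose is a short proof of his result, \cite[Theorem 1.1]{Min}.

\begin{theorem}[Fractional differentiability]\label{main}
Assume \eqref{asp} and \eqref{lip}. Problem \eqref{dir} has a solution
$u$ such that $Du\in W^{\sigma/q,q}_{\loc}(\Omega,\R^n)$ whenever
\begin{equation}\label{range}
p-1\le q<b,\qquad
0<\sigma<\sigma(q):=n-\frac{q(n-1)}{p-1}=n\Big(1-\frac qb\Big).
\end{equation}
Since $\sigma(p-1)=1$, this includes
\begin{equation}\label{top}
Du\in W^{\frac{1-\varepsilon}{p-1},p-1}_{\loc}(\Omega,\R^n)
\qquad\text{for every }\varepsilon\in(0,1).
\end{equation}
\end{theorem}

The proof also gives the a priori estimates of
\cite[Theorems 1.2 and 1.3]{Min}. To state them together, let
$V(z)=V_s(z):=(s^2+|z|^2)^{\frac{p-2}{4}}z$ and
\[
\G(u;A):=\int_A\int_A
\frac{|Du(x)-Du(y)|^q+|V(Du(x))-V(Du(y))|^{2q/p}}{|x-y|^{n+\sigma}}\,dx\,dy .
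\]

\begin{theorem}[A priori estimates]\label{est}
Let $u$ be the solution of Theorem \ref{main}, and let $q,\sigma$ satisfy
\eqref{range}. For every open set $\Omega'\Subset\Omega$,
\begin{equation}\label{glob}
\int_\Omega|Du|^q\,dx+\G(u;\Omega')
\le c[|\mu|(\Omega)]^{\frac q{p-1}}+cs^q|\Omega|,
\end{equation}
with $c=c(n,p,\nu,L,q,\sigma,\dist(\Omega',\partial\Omega),|\Omega|)$.
For every ball $B_R\Subset\Omega$,
\begin{equation}\label{local}
\G(u;B_{R/2})\le\frac c{R^\sigma}\int_{B_R}(|Du|^q+s^q)\,dx
+cR^{\sigma(q)-\sigma}[|\mu|(\overline{B_R})]^{\frac q{p-1}},
\end{equation}
with $c=c(n,p,\nu,L\max\{1,R\},q,\sigma)$.
\end{theorem}

The dependence of the constants is discussed in Section \ref{last}.
Behind both theorems is a weak type form of \eqref{top} with
$\varepsilon=0$.

\begin{theorem}[The limit case]\label{end}
Let $u$ be the solution of Theorem \ref{main}, let $\Omega'\Subset\Omega$
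be open, and let $h\in\R^n$ satisfy
$|h|\le\min\{1,\dist(\Omega',\partial\Omega)/4\}$. Then
\[
\sup_{t>0}\,t^{p-1}\big|\{x\in\Omega':|Du(x+h)-Du(x)|>t\}\big|
\le c|h|\big(|\mu|(\Omega)+s^{p-1}\big),
\]
with $c=c(n,p,\nu,L,\dist(\Omega',\partial\Omega),|\Omega|)$.
\end{theorem}

\subsection{Earlier work}
The proof in \cite{Min} works on balls whose radius is a power of the
increment $|h|$. On each ball, $u$ is compared with a solution of the
homogeneous equation, and this in turn with a solution of the equation
with frozen coefficients. Both comparison functions have to be estimated
below the natural exponent $p$, which calls for reverse H\"older
inequalities. Summing over a lattice of balls gives some differentiability,
and an iteration raises it to the optimal amount. Avelin \& Kuusi \&
Mingione \cite{AKM} refined this scheme and proved that
$a(Du)\in W^{\sigma,1}_{\loc}$ for all $\sigma<1$, when $a$ is independent
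of $x$ and of class $C^1$ away from the origin. This implies \eqref{top}
for such fields.

The work closest to ours is that of De Filippis \& Kuusi \& Mingione
\cite{DKM}. For these autonomous fields, and for every $p>1$, they show
among other things that the approximate gradient of $a(Du)$ is locally in
weak-$L^1$. For each height $\lambda$ they use a single comparison function
$v$ on a whole ball, which solves
$-\divo a(Dv)\in\lambda\operatorname{sign}(u-v)$. It agrees with $u$ outside
a set of measure at most $\|\mu\|_{L^1}/\lambda$. On the contact set they
apply Chebyshev's inequality and a $W^{1,2}$-estimate for $a(Dv)$ extending
that of Cianchi \& Maz'ya \cite{CM}, together with earlier comparison
estimates; see \cite[Section 1.3]{DKM}. For linear operators this
decomposition goes back to Br\'ezis \& Strauss \cite{BS}. Ouyang \& Spector
\& Stockdale \cite{OSS} used one of the same kind to prove a weak type bound
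for the Riesz transforms; see also \cite{BHV}.

\subsection{The present proof}
Comparison by penalization, and its use in estimating level sets, are ideas
of the papers just cited. What we add is that Theorem \ref{main}, with its
dependence on $x$ and without differentiability of $a$, follows from them
with very little else. Three choices make this possible.
\begin{itemize}
\item We replace the sign by a fixed Lipschitz function and never remove
this regularization. Testing with truncations, as in \cite{BS,BG}, then gives
all the comparison estimates at once. There is no contact set, and no second
derivatives are used.
\item In place of a second order estimate for the flux, we use the elementary
finite difference estimate of Simon \cite{Si} for data in $L^{p/(p-1)}$. Its
exponents are exactly those needed for Theorem \ref{end}, so nothing is left
to iterate.
\item The comparison function has homogeneous boundary conditions: Dirichlet
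for Theorem \ref{main}, and Neumann for \eqref{local}. Its energy is therefore
bounded by testing its equation with the function itself, and it never has to
be estimated below the natural exponent.
\end{itemize}
Apart from basic facts on Sobolev spaces, we quote only an algebraic
inequality for $V$ and the Minty-Browder existence theorem. The integrability
result of \cite{BG} is reproved along the way.

The paper runs as follows. Section \ref{prel} fixes notation. Sections
\ref{reg} and \ref{comp} contain the two ingredients, which are combined in
Section \ref{marc}. The theorems are deduced in Section \ref{gen}, and Section
\ref{last} collects a few comments.

\section{Preliminaries, function spaces}\label{prel}

\subsection{Notation}
We write $p'=p/(p-1)$ and $\tau_hw(x)=w(x+h)-w(x)$ for $h\in\R^n$. If
$w\in W^{1,p}(U)$ and $K\subset U$, then
\begin{equation}\label{dq}
\|\tau_hw\|_{L^p(K)}\le|h|\,\|Dw\|_{L^p(U)}
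\qquad\text{for }|h|<\dist(K,\partial U).
\end{equation}
For $0<\alpha<1$, the space $W^{\alpha,q}(A)$ consists of those $w\in L^q(A)$
for which $\int_A\int_A|w(x)-w(y)|^q|x-y|^{-n-\alpha q}\,dx\,dy$ is finite.
For $\delta>0$ we use the truncation
\[
S_\delta(t):=\max\{-1,\min\{1,t/\delta\}\},\qquad t\in\R .
\]

\subsection{The map $V$}
The quantity $|V(z_1)-V(z_2)|^2$ is comparable to
\[
(s^2+|z_1|^2+|z_2|^2)^{\frac{p-2}2}|z_1-z_2|^2,
\]
with constants depending only on $n,p$; see \cite[Lemma 2.1]{Ham}. Hence
\eqref{asp}, $p\ge2$ and Young's inequality give, with $c=c(n,p,\nu,L)$,
\begin{gather}
|z_1-z_2|^p\le c|V(z_1)-V(z_2)|^2
\le c\langle a(x,z_1)-a(x,z_2),z_1-z_2\rangle,\label{mon}\\
|z|^p\le|V(z)|^2\le(s+|z|)^p\le c\langle a(x,z),z\rangle+cs^p,\label{coer}\\
|a(x,z)|\le c(s+|z|)^{p-1}.\label{growth}
\end{gather}

\subsection{Scaling}
Suppose that $-\divo a(x,Du)=f$. For $M,R>0$ and $x_0\in\R^n$, set
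\begin{equation}\label{scale}
\tilde u(y)=\frac{u(x_0+Ry)}{RM},\quad
\tilde a(y,z)=\frac{a(x_0+Ry,Mz)}{M^{p-1}},\quad
\tilde f(y)=\frac{Rf(x_0+Ry)}{M^{p-1}}.
\end{equation}
Then $-\divo\tilde a(y,D\tilde u)=\tilde f$, and $\tilde a$ satisfies
\eqref{asp}--\eqref{lip} with $s/M$ and $L\max\{1,R\}$ in place of $s$ and
$L$. Moreover $V_{s/M}(z/M)=M^{-p/2}V_s(z)$.

\subsection{The energy space}
In Sections \ref{reg}--\ref{marc} the field $a$ satisfies
\eqref{asp}--\eqref{lip} on $U\times\R^n$, and we are in one of two cases:
\begin{itemize}
\item[(D)] $U$ is a bounded open set and $X=W^{1,p}_0(U)$;
\item[(N)] $U$ is a ball of radius between $3/4$ and $1$, and $X=W^{1,p}(U)$.
\end{itemize}
Case (N) is needed only for \eqref{local}. In both cases
$\|v\|_{L^1}+\|Dv\|_{L^p}$ is an equivalent norm on $X$, and $S_\delta(v)\in X$
for $v\in X$. Let $\bar v:=v$ in case (D), and let $\bar v$ be $v$ minus its
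mean value in case (N). Then $\bar v\in X$, and Sobolev's inequality reads
\begin{equation}\label{sob}
\|\bar v\|_{L^r(U)}\le c\|Dv\|_{L^p(U)}
\qquad\text{if}\quad\frac1p-\frac1n<\frac1r\le\frac1p .
\end{equation}
We also fix an open set $U'\Subset U$ and a vector $h$ with
\[
0<|h|\le d:=\min\{1,\dist(U',\partial U)/4\}.
\]
In \eqref{sob} and in Sections \ref{reg}--\ref{marc}, constants $c$ depend only
on $n,p,\nu,L$, on the exponents in the statement at hand, and on upper bounds
for $|U|$ and $1/d$.

\subsection{Monotone operators}
We use the existence theorem in the following form.

\begin{lemma}[Minty-Browder]\label{mb}
Let $X$ be a reflexive Banach space and let $\mathcal A\colon X\to X^*$ be
continuous and monotone. If $\langle\mathcal Av,v\rangle\to+\infty$ as
$\|v\|\to\infty$, then $\mathcal Av=0$ for some $v\in X$.
\end{lemma}

Indeed, by \cite[Chapter III, Theorem 1.4]{KS}, every closed ball centered at
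the origin contains a point $v$ with $\langle\mathcal Av,\varphi-v\rangle\ge0$
for all $\varphi$ in the ball. If the ball is large, the choice $\varphi=0$
shows that $v$ is an interior point, and so $\mathcal Av=0$.

\section{Regularity for problems with $L^{p'}$ data}\label{reg}

The next lemma is a local version, with coefficients, of Simon's estimate
\cite{Si}. The proof is the classical one by finite differences.

\begin{lemma}\label{simon}
If $v\in W^{1,p}(U)$ is a weak solution to $-\divo a(x,Dv)=g\in L^{p'}(U)$, then
\[
\int_{U'}|\tau_hV(Dv)|^2\,dx\le c|h|^{p'}E,\qquad
E:=\int_U\big[(s+|Dv|)^p+|g|^{p'}\big]\,dx .
\]
\end{lemma}

\begin{proof}
Let $\eta(x)=(1-\dist(x,U')/d)_+$, let $K$ be its support, and set
\[
H(x):=(s^2+|Dv(x)|^2+|Dv(x+h)|^2)^{1/2},\qquad
I:=\int_K\eta^2H^{p-2}|\tau_hDv|^2\,dx<\infty .
\]
It suffices to show that $I\le c|h|^{p'}E$. By \eqref{dq} and H\"older's
inequality,
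\begin{equation}\label{low}
\int_K|\tau_hv|^p\,dx\le|h|^pE,\qquad
\int_KH^{p-2}\big(|\tau_hv|^2+|h|^2H^2\big)\,dx\le c|h|^2E .
\end{equation}
Put $\varphi=\eta^2\tau_hv$, extended by zero, so that
$D\varphi=\eta^2\tau_hDv+2\eta\,\tau_hv\,D\eta$. Testing the equation with
$\tau_{-h}\varphi$ and using \eqref{dq} gives
\begin{equation}\label{tested}
\int_K\langle\tau_h[a(\cdot,Dv)],D\varphi\rangle\,dx
=\int_Ug\,\tau_{-h}\varphi\,dx\le|h|E^{1/p'}\|D\varphi\|_{L^p}.
\end{equation}
By \eqref{lip}, the vector $\tau_h[a(\cdot,Dv)](x)$ differs from
$a(x,Dv(x+h))-a(x,Dv(x))$ by at most $L|h|H^{p-1}$. So, by \eqref{asp} and
Young's inequality, the first integrand in \eqref{tested} is at least
\begin{multline*}
\nu\eta^2H^{p-2}|\tau_hDv|^2
-c\eta H^{p-2}|\tau_hDv|\big(|\tau_hv|+|h|H\big)-c|h|H^{p-1}|\tau_hv|\\
\ge\frac\nu2\eta^2H^{p-2}|\tau_hDv|^2-cH^{p-2}\big(|\tau_hv|^2+|h|^2H^2\big).
\end{multline*}
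Since $|\tau_hDv|\le2H$, we also have
$\|D\varphi\|_{L^p}^p\le c(I+|h|^pE)$ by \eqref{low}. Therefore
\[
I\le c|h|^2E+c|h|E^{1/p'}(I+|h|^pE)^{1/p}
\le\frac I2+c\big(|h|^2+|h|^p+|h|^{p'}\big)E .
\]
The claim follows because $|h|\le1$ and $p'\le2\le p$.
\end{proof}

\section{Comparison estimates}\label{comp}

In this section and the next, $u\in X$ is a function such that
\begin{equation}\label{norm}
\Big|\int_U\langle a(x,Du),D\varphi\rangle\,dx\Big|\le\|\varphi\|_{L^\infty(U)}
\quad\text{for all }\varphi\in X\cap L^\infty(U),
\qquad\text{and}\quad s\le1 .
\end{equation}
In case (D) this says that the datum of $u$ has mass at most one.

\begin{lemma}\label{pen}
Assume \eqref{norm}, and let $\lambda\ge1$ and $\varepsilon>0$. There are a
function $g$, a weak solution $v\in X$ to $-\divo a(x,Dv)=g$, and a measurable
set $Z\subset U$ such that
\begin{gather}
\|g\|_{L^\infty(U)}\le\lambda,\qquad\|g\|_{L^1(U)}\le1,\label{gb}\\
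|Z|\le\frac1\lambda,\qquad
\int_{U\setminus Z}|V(Du)-V(Dv)|^2\,dx\le c\varepsilon,\label{close}\\
\int_U(s+|Dv|)^p\,dx\le c\lambda^{p/\kappa-1}
\qquad\text{for every }\kappa\in[p-1,b).\label{energy}
\end{gather}
The constants do not depend on $\lambda$ or $\varepsilon$.
\end{lemma}

\begin{proof}
{\em Step 1: The penalized problem.}
The formula
\[
\langle\mathcal Av,\varphi\rangle
:=\int_U\langle a(x,Dv),D\varphi\rangle\,dx
+\lambda\int_US_\varepsilon(v-u)\varphi\,dx
\]
defines a continuous monotone operator $\mathcal A\colon X\to X^*$. By
\eqref{coer} and the inequality $S_\varepsilon(v-u)v\ge|v|-2|u|-\varepsilon$, it
satisfies the hypothesis of Lemma \ref{mb}. Hence there is $v\in X$ with
\begin{equation}\label{eqv}
\int_U\langle a(x,Dv),D\varphi\rangle\,dx=\int_Ug\varphi\,dx
\quad\text{for all }\varphi\in X,\qquad g:=\lambda S_\varepsilon(u-v).
\end{equation}
Clearly $|g|\le\lambda$.

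{\em Step 2: Truncation.}
Let $w=u-v$ and $\delta>0$. Taking $\varphi=S_\delta(w)$ in \eqref{norm} and in
\eqref{eqv}, we find
\begin{equation}\label{key}
\frac1\delta\int_{\{|w|<\delta\}}\langle a(x,Du)-a(x,Dv),Du-Dv\rangle\,dx
+\int_Ug\,S_\delta(w)\,dx\le1 .
\end{equation}
Both integrands are non-negative. As $\delta\searrow0$ we have
$gS_\delta(w)\nearrow|g|$, and so $\|g\|_{L^1}\le1$. On the set
$Z:=\{|w|\ge\varepsilon\}$ we have $|g|=\lambda$, hence $|Z|\le1/\lambda$. The
second inequality in \eqref{close} follows from \eqref{mon} and \eqref{key} with
$\delta=\varepsilon$.

{\em Step 3: Energy.}
Define $r$ by $p'/r=p/\kappa-1$. The values $\kappa=p-1$ and $\kappa=b$
correspond to $1/r=1/p$ and $1/r=1/p-1/n$, so \eqref{sob} applies. By \eqref{gb}
we have $\|g\|_{L^{r'}}\le\lambda^{1/r}$, where $r'=r/(r-1)$. Take
$\varphi=\bar v$ in \eqref{eqv}, and use \eqref{coer} and $s\le1$:
\[
\int_U(s+|Dv|)^p\,dx\le c\|g\|_{L^{r'}}\|\bar v\|_{L^r}+c
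\le c\lambda^{1/r}\|Dv\|_{L^p}+c .
\]
Young's inequality and $\lambda\ge1$ give \eqref{energy}.
\end{proof}

\section{Marcinkiewicz estimates}\label{marc}

\begin{prop}\label{weak}
Assume \eqref{norm} and let $\kappa\in[p-1,b)$. For every $t>0$,
\begin{align}
\big|\{x\in U:|V(Du)|^{2/p}>t\}\big|&\le c(1+t)^{-\kappa},\label{w0}\\
\big|\{x\in U':|\tau_hV(Du)|^{2/p}>t\}\big|&\le c|h|\,t^{1-p}.\label{w1}
\end{align}
\end{prop}

\begin{proof}
Take $\lambda=t^\kappa$ for \eqref{w0}, and $\lambda=t^{p-1}/|h|$ for
\eqref{w1}. If $\lambda<1$, the bound by $|U|$ suffices. Otherwise we apply
Lemma \ref{pen} with $\varepsilon=t^p/\lambda$, and show that the set in
question has measure at most $c/\lambda$.

For \eqref{w0}, inequalities \eqref{close}, \eqref{energy} and \eqref{coer} give
\[
\int_{U\setminus Z}|V(Du)|^2\,dx
\le c\varepsilon+c\lambda^{p/\kappa-1}\le\frac{ct^p}{\lambda}.
\]
Since $|Z|\le1/\lambda$, Chebyshev's inequality yields the claim.

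For \eqref{w1}, we have $\int_U|g|^{p'}dx\le\lambda^{p'-1}$ by \eqref{gb}.
Together with \eqref{energy} for $\kappa=p-1$, this shows that
$E\le c\lambda^{p'-1}$ in Lemma \ref{simon}. Let $Z_h=Z\cup(Z-h)$. If
$x\in U'\setminus Z_h$, then both $x$ and $x+h$ lie in $U\setminus Z$. So
\eqref{close} and Lemma \ref{simon} give
\[
\int_{U'\setminus Z_h}|\tau_hV(Du)|^2\,dx
\le c\varepsilon+3\int_{U'}|\tau_hV(Dv)|^2\,dx
\le c\varepsilon+\frac{c(|h|\lambda)^{p'}}{\lambda}\le\frac{ct^p}{\lambda}.
\]
Since $|Z_h|\le2/\lambda$, Chebyshev's inequality yields the claim again.
\end{proof}

The whole range \eqref{range} comes from a geometric mean of these two bounds.

\begin{cor}\label{strong}
Assume \eqref{norm}, let $q,\sigma$ satisfy \eqref{range}, and put
$\beta=(\sigma+\sigma(q))/2$. Then
\begin{equation}\label{nik}
\int_U|V(Du)|^{2q/p}\,dx\le c,\qquad
\int_{U'}|\tau_hV(Du)|^{2q/p}\,dx\le c|h|^\beta,
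\end{equation}
and $\G(u;U')\le c$.
\end{cor}

\begin{proof}
We have $0<\beta<\sigma(q)\le1$, and thus
$\beta(p-1)+(1-\beta)b=b(1-\beta/n)>q$. Hence we can fix $\kappa\in(q,b)$ such
that
\begin{equation}\label{choice}
\beta(p-1)<q<\beta(p-1)+(1-\beta)\kappa .
\end{equation}
The first bound in \eqref{nik} follows from \eqref{w0}, as $\kappa>q$.

Let $m(t)$ denote the left-hand side of \eqref{w1}. Since
\[
|\tau_hV(Du)(x)|^{2/p}\le|V(Du(x+h))|^{2/p}+|V(Du(x))|^{2/p},
\]
estimate \eqref{w0} gives $m(t)\le c(1+t)^{-\kappa}$. Writing
$m=m^\beta m^{1-\beta}$ and using \eqref{w1} on the first factor, we obtain
\begin{align*}
\int_{U'}|\tau_hV(Du)|^{2q/p}\,dx&=q\int_0^\infty t^{q-1}m(t)\,dt\\
&\le c|h|^\beta\int_0^\infty t^{q-1-\beta(p-1)}(1+t)^{-(1-\beta)\kappa}\,dt .
\end{align*}
The last integral is finite by \eqref{choice}, which proves \eqref{nik}.

Finally, split $\G(u;U')$ according to whether $|x-y|\le d$ or not. By
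\eqref{mon}, \eqref{nik} and $\beta>\sigma$,
\[
\G(u;U')\le c\int_{\{|h|\le d\}}|h|^{\beta-\sigma-n}\,dh
+c\int_U|V(Du)|^{2q/p}\,dx\le c .\qedhere
\]
\end{proof}

\section{General measures}\label{gen}

Let $f_j$ be the convolution of $\mu$ with a standard mollifier supported in the
ball of radius $1/j$. Then $f_j$ is bounded, $f_j\to\mu$ in the sense of
distributions, and
\begin{equation}\label{mass}
\|f_j\|_{L^1(\Omega)}\le|\mu|(\Omega),\qquad
\limsup_{j\to\infty}\|f_j\|_{L^1(B_R)}\le|\mu|(\overline{B_R}).
\end{equation}
Lemma \ref{mb} provides a weak solution $u_j\in W^{1,p}_0(\Omega)$ to
$-\divo a(x,Du_j)=f_j$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{end}, and of \eqref{glob}]
Let $M^{p-1}=|\mu|(\Omega)+s^{p-1}$. We may assume $M>0$, as otherwise $u_j=0$
and we take $u=0$. Rescale $u_j$ as in \eqref{scale}, with $R=1$ and $x_0=0$. By
\eqref{mass}, the rescaled function satisfies \eqref{norm} in case (D) with
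$U=\Omega$. Corollary \ref{strong}, together with \eqref{mon} and \eqref{coer},
gives
\begin{equation}\label{unif}
\int_\Omega|Du_j|^q\,dx+\G(u_j;\Omega')\le cM^q,\qquad
\int_{\Omega'}|\tau_hDu_j|^q\,dx\le cM^q|h|^\beta
\end{equation}
for all $\Omega'\Subset\Omega$, all $q,\sigma$ as in \eqref{range} and all small
$h$, uniformly in $j$.

Fix one $q\in(p-1,b)$. By \eqref{unif} and the Riesz-Kolmogorov compactness
criterion, a subsequence of $\{u_j\}$ converges weakly in $W^{1,q}_0(\Omega)$ to
some $u$, with $Du_j\to Du$ in $L^q_{\loc}(\Omega)$ and almost everywhere. The
gradients are bounded in $L^q(\Omega)$ for every $q<b$, so Vitali's theorem gives
\begin{equation}\label{conv}
Du_j\to Du\quad\text{in }L^q(\Omega,\R^n)\quad\text{for every }q\in[1,b).
\end{equation}
From the case $q=p-1$ and \eqref{growth} we get $a(x,Du_j)\to a(x,Du)$ in
$L^1(\Omega)$. Thus $u$ is a solution in the sense of Definition \ref{sol}.

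Fatou's lemma in \eqref{unif} gives \eqref{glob}, and with it Theorem
\ref{main}. In the same way, \eqref{w1} and \eqref{mon} give
\[
\big|\{x\in\Omega':|\tau_hDu_j|>t\}\big|\le cM^{p-1}|h|\,t^{1-p},
\]
and Theorem \ref{end} follows by Fatou's lemma.
\end{proof}

Only the local estimate remains. On a well chosen ball, $u_j$ solves a Neumann
problem whose data have controlled mass, so that Corollary \ref{strong} applies
there too.

\begin{proof}[Proof of \eqref{local}]
Let $B_R\Subset\Omega$ have center $x_0$. Fix $j$, and this time let
\[
M^{p-1}=s^{p-1}+R^{1-n}\int_{B_R}|f_j|\,dx+4R^{-n}\int_{B_R}|a(x,Du_j)|\,dx .
\]
We claim that
\begin{equation}\label{claim}
\G(u_j;B_{R/2})\le cM^qR^{n-\sigma}.
\end{equation}
If $M=0$, then $Du_j=0$ in $B_R$ by \eqref{coer}, and the claim is trivial.
Otherwise let $\tilde u,\tilde a,\tilde f$ be obtained from $u_j,a,f_j$ by
\eqref{scale}. For balls centered at the origin, set
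\[
\Psi(\varrho):=\int_{B_\varrho}|\tilde a(y,D\tilde u)|\,dy .
\]
The choice of $M$ gives $s/M\le1$ and $\|\tilde f\|_{L^1(B_1)}+4\Psi(1)\le1$.
Since $\Psi$ is non-decreasing and non-negative, there is $\varrho\in(3/4,1)$ at
which it is differentiable with $\Psi'(\varrho)\le4\Psi(1)$.

Let $\varphi\in W^{1,p}(B_\varrho)\cap L^\infty(B_\varrho)$ and
$\eta_\delta(y)=S_\delta((\varrho-|y|)_+)$. Testing the equation for $\tilde u$
with $\eta_\delta\varphi\in W^{1,p}_0(B_\varrho)$ gives
\[
\Big|\int_{B_\varrho}\eta_\delta\langle\tilde a(y,D\tilde u),D\varphi\rangle\,dy\Big|
\le\|\varphi\|_{L^\infty}\Big(\|\tilde f\|_{L^1(B_1)}
+\frac{\Psi(\varrho)-\Psi(\varrho-\delta)}{\delta}\Big).
\]
Letting $\delta\searrow0$, we see that $\tilde u$ satisfies \eqref{norm} in case
(N) with $U=B_\varrho$. Corollary \ref{strong}, with $U'=B_{1/2}$ and hence
$d\ge1/16$, gives $\G(\tilde u;B_{1/2})\le c$. Scaling back, we obtain
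\eqref{claim}.

By \eqref{growth} and H\"older's inequality, as $q\ge p-1$,
\[
M^qR^n\le c\int_{B_R}(|Du_j|^q+s^q)\,dx
+cR^{\sigma(q)}\|f_j\|_{L^1(B_R)}^{\frac q{p-1}} .
\]
Insert this in \eqref{claim} and let $j\to\infty$ along the subsequence chosen
above. Fatou's lemma on the left, and \eqref{conv} and \eqref{mass} on the right,
give \eqref{local}.
\end{proof}

\section{Sharpness, constants, scope}\label{last}

\subsection{The exponent $\sigma(q)$}
The fundamental solution of the $p$-Laplacean shows that Theorem \ref{main} fails
for $\sigma=\sigma(q)$; see \cite[Section 11.1]{Min}. When $p<n$ and $p-1<q<b$,
the argument above reaches this exponent in the Nikolski scale. In that case
\eqref{sob} also holds for $1/r=1/p-1/n$, so $\kappa=b$ is allowed in
\eqref{energy} and \eqref{w0}. Thus $m(t)\le c\min\{|h|t^{1-p},t^{-b}\}$ in the
proof of Corollary \ref{strong}. Splitting $\int_0^\infty t^{q-1}m(t)\,dt$ at
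$t=|h|^{-n/b}$ gives \eqref{nik} with $\beta=\sigma(q)$.

\subsection{The constants}
Dividing the equation by $\nu$ shows that the constants depend on $\nu$ and $L$
only through $L/\nu$, which is the convention of \cite{Min}, once $\mu$ is
replaced by $\mu/\nu$.

The factor $\max\{1,R\}$ in the constant of \eqref{local} is implicit in the
scaling argument of \cite{Min} as well, and it cannot be dropped. To see this,
take $p=2$, $s=0$ and $a(x,z)=(2+\sin x_1)z$. Let $u\in C_c^\infty(\Omega)$
satisfy $Du=(2+\sin x_1)^{-1}e_1$ near $\overline{B_R}$, and let
$\mu=-\divo a(x,Du)$. Then $|\mu|(\overline{B_R})=0$. For large $R$, the
left-hand side of \eqref{local} is of order $R^n$, while
$R^{-\sigma}\int_{B_R}|Du|^q\,dx$ is of order $R^{n-\sigma}$.

\subsection{Scope}
The paper \cite{Min} contains further theorems for measures satisfying a density
condition $|\mu|(B_R)\le cR^{n-\theta}$. They are not treated here. Nor does our
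argument replace those of \cite{AKM,DKM}, which control derivatives of the flux
and also apply to exponents $p<2$.

\begin{thebibliography}{99}

\bibitem{AKM} B. Avelin \& T. Kuusi \& G. Mingione,
\textit{Nonlinear Calder\'on-Zygmund theory in the limiting case},
Arch. Ration. Mech. Anal. \textbf{227} (2018), 663--714.

\bibitem{BHV} R. Ba\~nuelos \& M. Hormozi \& A. Volberg,
\textit{The Br\'ezis-Strauss decomposition and its applications},
arXiv:2612.06870.

\bibitem{BG} L. Boccardo \& T. Gallou\"et,
\textit{Non-linear elliptic and parabolic equations involving measure data},
J. Funct. Anal. \textbf{87} (1989), 149--169.

\bibitem{BS} H. Br\'ezis \& W. A. Strauss,
\textit{Semi-linear second-order elliptic equations in $L^1$},
J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem{CM} A. Cianchi \& V. Maz'ya,
\textit{Second-order two-sided estimates in nonlinear elliptic problems},
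Arch. Ration. Mech. Anal. \textbf{229} (2018), 569--599.

\bibitem{DKM} C. De Filippis \& T. Kuusi \& G. Mingione,
\textit{Nonlinear Calder\'on-Zygmund theorems}, arXiv:2612.00590.

\bibitem{Ham} C. Hamburger,
\textit{Regularity of differential forms minimizing degenerate elliptic
functionals}, J. Reine Angew. Math. \textbf{431} (1992), 7--64.

\bibitem{KS} D. Kinderlehrer \& G. Stampacchia,
\textit{An introduction to variational inequalities and their applications},
Academic Press, New York, 1980.

\bibitem{Min} G. Mingione,
\textit{The Calder\'on-Zygmund theory for elliptic problems with measure data},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{6} (2007), 195--261.

\bibitem{OSS} Y. Ouyang \& D. Spector \& C. B. Stockdale,
\textit{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform
on $\R^n$}, arXiv:2608.18068.

\bibitem{Si} J. Simon,
\textit{R\'egularit\'e de la solution d'une \'equation non lin\'eaire dans $\R^N$},
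Journ\'ees d'Analyse Non Lin\'eaire (Besan\c con, 1977), Lecture Notes in Math.
\textbf{665}, Springer, Berlin, 1978, 205--227.

\end{thebibliography}

\end{document}
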